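\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FN}{{\cal F}^{(NH)}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\ess}{{\rm ess}}

\begin{document}

\begin{center}
{\Large\bf Necessary and sufficient conditions for\\
Hermitian--non-Hermitian interfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

The Hermitian and the hiddenly Hermitian descriptions of a quantum system have an interface when the metric $\Theta$ can be made to approach the identity, either far from the interaction or as a parameter is varied. Interfaces have so far been constructed in special models. We determine when they exist for an arbitrary non-Hermitian interaction of finite support. On a cubic lattice of any dimension, and on any finite graph with attached wires, a quasi-Hermitian Hamiltonian has a metric which becomes trivial at infinity if and only if its ordinary scattering operator $S$ is unitary. This is a finite algebraic condition, and when it holds $\Theta-I$ can be chosen of finite rank. For wires we prove that the smallest possible size of $\log\Theta$ at infinity is exactly $\|\log|S|\|$, and we construct an optimal metric. The same metric decides when $\Theta\to I$ can be achieved along a path ending at a Hermitian Hamiltonian without embedded eigenvalues. This includes all finite matrices, degenerate or not.

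\section{Introduction}

A Hamiltonian $H\neq H^\dagger$ generates a unitary evolution if it admits a metric, i.e., a bounded, positive and boundedly invertible operator $\Theta$ such that
\begin{equation}
H^\dagger\Theta=\Theta H .
\end{equation}
With $\Omega=\Theta^{1/2}$, the operator $\mathfrak h=\Omega H\Omega^{-1}$ is then Hermitian and describes the same dynamics \cite{Geyer,Ali}. Laboratory equipment is described with $\Theta=I$, so one needs to know when the two descriptions can be joined.

Jones \cite{Jones1,Jones2} studied this question for complex point interactions. His metrics stayed nontrivial arbitrarily far from the interaction, and he concluded that such potentials should be treated as merely effective. Znojil \cite{Z08,Z09} replied with tridiagonal lattice models whose metrics are diagonal and asymptotically constant. In Ref.~\cite{Z17}, which is our starting point, he characterized an interface by the existence of metrics with $\Theta(\sigma)\to I$ along a family $H(\sigma)$. He showed by a weakly non-local $4\times4$ example that this can happen. A time-dependent passage was then studied in a $2\times2$ model \cite{Z18}. These papers give examples, but no criterion. Later work on the locality of observables \cite{Barnett} and on global obstructions in parameter space \cite{Wang} concerns other properties of the metric.

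A separate literature deals with the scattering operator $S$ computed in the ordinary inner product. Jin \cite{Jin}, following \cite{JinSong}, proved that $S$ is unitary if the scatterer is pseudo-Hermitian with respect to a unitary involution which fixes the contact sites. For $H\ne H^\dagger$ such an involution is indefinite, so it is not a metric. For short-range local potentials in the continuum, Novikov and Taimanov \cite{NT} proved that unitarity of $S$ forces the potential to be real in dimensions $d\geq2$, and they found solitonic exceptions for $d=1$. In supersymmetric models Samsonov \cite{Samsonov} identified the scattering matrix of $\mathfrak h$ with the phase factor of $S$.

We shall show that $S$ controls the existence of an interface exactly. The setting is fixed in section~2. Section~3 gives the criterion for the interface sought by Jones, in every dimension. Section~4 gives the optimal metric for wires and the criterion for the interface of Ref.~\cite{Z17}. Solvable examples follow in section~5 and a summary in section~6. The scattering theory we need is derived in Appendix~A.

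\section{Quantum dynamics with a localized non-Hermiticity}

\subsection{The class of Hamiltonians}

We couple a scatterer with $N$ sites to a Hermitian environment,
\begin{equation}
H=\begin{pmatrix}A&B\\ B^\dagger&D\end{pmatrix}
\quad\text{on}\quad {\cal H}=\C^N\oplus{\cal E},\qquad D=D^\dagger .
\label{H}
\end{equation}
Here $A$ is an \emph{arbitrary} complex $N\times N$ matrix. We write $P:{\cal H}\to\C^N$ for the restriction, $J:{\cal E}\to{\cal H}$ for the embedding, and $\Pi$ for the orthogonal projector of $\C^N$ onto the contact space ${\cal B}=\Ran B$. Two geometries are considered.

\emph{Wires.} There are $m\geq0$ half-lines attached to $m$ distinct sites, specified by an isometry $\iota:\C^m\to\C^N$. Thus ${\cal E}=\ell^2(\{1,2,\dots\};\C^m)$, $B\psi=-\iota\psi_1$ and $\Pi=\iota\iota^\dagger$. Further, $(D\psi)_n=-\psi_{n-1}-\psi_{n+1}$, with the first term absent at $n=1$. The case $m=0$ contains all finite matrices, and $m=2$ contains the line.

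\emph{Lattices.} Here $H=T+V$ on $\ell^2(\Z^d)$, where $(T\psi)(x)=-\sum_{|y-x|=1}\psi(y)$. The interaction $V$ is any complex matrix with both indices in the cube $\{1,\dots,L\}^d$. The cube is the scatterer, and $\cal B$ is spanned by its surface sites.

The operators (\ref{H}) which admit a metric are called quasi-Hermitian. They form the family $\FN$.

\subsection{Two concepts of interface}

Let $\chi_R$ project onto the sites farther than $R$ from the scatterer. The size of an operator $X$ at infinity is its essential norm,
\[
\|X\|_\ess=\lim_{R\to\infty}\|\chi_RX\chi_R\| ,
\]
which equals its distance from the compact operators.

We say that $H$ has a \emph{spatial interface} if it has a metric with $\|\Theta-I\|_\ess=0$. Distant observers may then use the textbook inner product, as required in \cite{Jones1,Jones2}.

We say that a family $H(\sigma)$ has a \emph{parametric interface} at $\sigma=0$ if it has metrics with $\|\Theta(\sigma)-I\|\to0$ as $\sigma\downarrow0$. This is the condition of Ref.~\cite{Z17}.

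\subsection{The flux defect}

For $H\in\FN$ the wave operators
\[
W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}Je^{-itD}
\]
exist on the absolutely continuous subspace ${\cal E}_{ac}$ of $D$. The operator $S=W_+^{-1}W_-$ is bounded and boundedly invertible there (Appendix A.1). For $\varphi\in{\cal E}_{ac}$ the solution $\psi(t)=e^{-itH}W_-\varphi$ tends weakly to zero as $t\to\pm\infty$, and
\begin{equation}
\lim_{t\to-\infty}\|\psi(t)\|=\|\varphi\|,\qquad
\lim_{t\to+\infty}\|\psi(t)\|=\|S\varphi\| .
\label{norms}
\end{equation}
The definition of $S$ involves no metric, and $S$ need not be unitary. With $|S|=(S^\dagger S)^{1/2}$ we define the \emph{flux defect}
\[
\delta=\|\log|S|\,\|=\log\max\{\|S\|,\|S^{-1}\|\},
\]
and we put $\delta=0$ when $m=0$.

\begin{lemma}\label{lower}
Every metric satisfies $\|\log\Theta\|_\ess\geq\delta$.
\end{lemma}

\begin{proof}
Let $\alpha=\|\log\Theta\|_\ess$. Up to a compact term, $\Theta$ lies between $e^{-\alpha}I$ and $e^{\alpha}I$. The number $c=\langle\psi(t),\Theta\psi(t)\rangle$ is independent of $t$, and the compact term drops out as $t\to\pm\infty$. By (\ref{norms}), both $c/\|\varphi\|^2$ and $c/\|S\varphi\|^2$ lie in $[e^{-\alpha},e^\alpha]$. Hence $e^{-\alpha}\leq\|S\varphi\|/\|\varphi\|\leq e^\alpha$ for every $\varphi\ne0$.
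\end{proof}

\section{Existence of the spatial interface}

\subsection{The criterion}

\begin{theorem}\label{main}
Let $H\in\FN$ be a wire or lattice Hamiltonian. The following statements are equivalent.
\begin{itemize}
\item[(a)] $H$ has a spatial interface.
\item[(b)] $S$ is unitary.
\item[(c)] The matrices $\Pi A^n\Pi$ are Hermitian for $n=1,\dots,2N-1$.
\item[(d)] There is a metric for which $\Theta-I$ has finite rank, with range in the span of $\C^N$ and of eigenvectors of $H$ and $H^\dagger$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (d) implies (a), and (a) implies (b) by Lemma~\ref{lower}.

\emph{(b) implies (c).} We may assume ${\cal B}\ne\{0\}$. For non-real $\zeta$ put
\[
\Sigma(\zeta)=B(\zeta-D)^{-1}B^\dagger,\qquad
G(\zeta)=P(\zeta-H)^{-1}P^\dagger=(\zeta-A-\Sigma(\zeta))^{-1}.
\]
Since $H$ is similar to $\mathfrak h$, the entries of both matrices are Cauchy transforms of finite measures. Their limits at $E+i0$ therefore exist for almost all $E$. We denote them by $\Sigma$ and $G$, and we note that $(E-A-\Sigma)G=I$.

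Let $\rho(E)=-\pi^{-1}{\rm Im}\,\Sigma$. By Appendix A.2, $\Ran\rho(E)={\cal B}$ for almost all $E$ in the band. By Egorov's theorem there is a set $\Delta$ of positive measure on which this equality holds, $\rho$ and $G$ are bounded, and $G(E+i\epsilon)$ converges uniformly.

Take $v\in\C^N$, a Borel set $\Delta'\subset\Delta$, and $\varphi=1_{\Delta'}(D)P_{ac}(D)B^\dagger v$. Then
\[
Be^{-itD}\varphi=\int_{\Delta'}e^{-itE}\rho(E)v\,dE .
\]
In $\psi(t)=W_-e^{-itD}\varphi$ we write $W_-$ as an Abel limit and integrate by parts. Using $HJ-JD=P^\dagger B$ and $PJ=0$ we get
\begin{align*}
P\psi(t)&=-i\lim_{\epsilon\downarrow0}\int_0^\infty
e^{-\epsilon t'}Pe^{-it'H}P^\dagger Be^{-i(t-t')D}\varphi\,dt'\\
&=\int_{\Delta'}e^{-itE}G\rho v\,dE .
\end{align*}
Now $\frac{d}{dt}\|\psi\|^2=\langle P\psi,i(A^\dagger-A)P\psi\rangle$. Equation (\ref{norms}) and Plancherel's theorem give
\[
\|S\varphi\|^2-\|\varphi\|^2
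=2\pi\int_{\Delta'}\langle G\rho v,\,i(A^\dagger-A)\,G\rho v\rangle\,dE .
\]
The left side vanishes for all $v$ and $\Delta'$. So, for almost all $E\in\Delta$, the sesquilinear form of $A^\dagger-A$ vanishes on $G{\cal B}$.

The matrix $(E-A)G=I+\Sigma G$ maps $\cal B$ into itself. It is invertible unless $E$ is an eigenvalue of $A$. Thus $G{\cal B}=(E-A)^{-1}{\cal B}$, and
\[
0=\Pi(E-A^\dagger)^{-1}(A^\dagger-A)(E-A)^{-1}\Pi
=\Pi\left[(E-A^\dagger)^{-1}-(E-A)^{-1}\right]\Pi .
\]
This rational identity holds for infinitely many $E$, hence identically. Its expansion at infinity gives (c).

\emph{(c) implies (d).} We first build a conserved form, which may be indefinite. By the Cayley--Hamilton theorem, the sequence $\Pi(A^n-A^{\dagger n})\Pi$ obeys a linear recurrence of order $2N$. Hence (c) holds for all $n\geq0$.

Let ${\cal C}=\sum_{n\geq0}A^n{\cal B}$. For $x=\sum_jA^jb_j$ and $y=\sum_kA^kb_k'$ with $b_j,b_k'\in{\cal B}$, set
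\begin{equation}
q(x,y)=\sum_{j,k}\langle b_j,A^{j+k}b_k'\rangle
=\sum_j\langle b_j,A^jy\rangle=\sum_k\langle A^kx,b_k'\rangle .
\label{q}
\end{equation}
The last two expressions show that $q$ does not depend on how $y$ and $x$ are represented. It is a Hermitian form on $\cal C$ with
\begin{equation}
q(Ax,y)=q(x,Ay),\qquad q(b,y)=\langle b,y\rangle\quad(b\in{\cal B}).
\label{qprop}
\end{equation}
The subspace ${\cal K}={\cal C}\oplus{\cal E}$ is invariant under $H$. By (\ref{qprop}), $H$ is symmetric on $\cal K$ with respect to the direct sum of $q$ and the ordinary product of $\cal E$.

Fix any metric $\Theta_0$ and let $\cal M$ be the $\Theta_0$-orthogonal complement of $\cal K$. It is finite-dimensional and $H$-invariant, so it is spanned by eigenvectors of $H$. Extend our form to ${\cal H}={\cal K}\dotplus{\cal M}$ by letting it vanish when either argument lies in $\cal M$. It is represented by a bounded operator $\Xi=\Xi^\dagger$ with $\Xi H=H^\dagger\Xi$. If $\phi\in{\cal E}$ is orthogonal to $\cal M$ in the ordinary sense, testing against $\cal K$ and $\cal M$ shows that $\Xi\phi=\phi$. Hence
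\[
\Ran(\Xi-I)\subset\C^N+{\cal M}.
\]

It remains to restore positivity. The operator $Z=\Theta_0^{-1}\Xi$ commutes with $H$ and is self-adjoint in the $\Theta_0$ product. For $\phi\in{\cal E}$ we have
\[
\langle\phi,\Theta_0Z\phi\rangle=\|\phi\|^2\geq c\,\langle\phi,\Theta_0\phi\rangle,
\qquad c=\|\Theta_0\|^{-1}.
\]
Let $F$ be the spectral projector of $Z$ for $(-\infty,c/2]$. Its range meets $\cal E$ trivially, so its rank is at most $N$. It also commutes with $H$. For large $\mu$ we have $Z+\mu F\geq c/2$ in the $\Theta_0$ product. Therefore
\[
\Theta=\Theta_0(Z+\mu F)=\Xi+\mu\Theta_0F
\]
is a metric. Finally, $\Ran F$ is spanned by eigenvectors of $H$, and $\Theta_0$ maps them to eigenvectors of $H^\dagger$.
\end{proof}

Construction (\ref{q}) is borrowed from the realization theory of linear systems, where it relates external and internal symmetries \cite{Willems}.

Eigenvectors on wires always decay exponentially. On $\Z^d$ they do so when their energy lies outside $[-2d,2d]$, because $\psi=(E-T)^{-1}V\psi$. Also, $\Omega^{\pm1}-I$ have the same range as $\Theta-I$. For wires, and for lattices with no eigenvalue in the band, the metric in (d) thus satisfies
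\[
|(\Theta-I)_{xy}|+|(\mathfrak h-H)_{xy}|\leq Ce^{-\kappa(|x|+|y|)},\qquad\kappa>0 .
\]
Any decay of $\|\chi_R(\Theta-I)\chi_R\|$ can then be improved to exponential decay, and both descriptions have short-range interactions.

\subsection{The vicinity of a Hermitian Hamiltonian}

Call $A$ \emph{minimal} if ${\cal C}=\C^N$. Equivalently, $\sum_{n<N}A^n\Pi A^{\dagger n}$ is invertible. For Hermitian $A$ this says that no eigenvector vanishes on all contact sites.

Let $A$ be minimal and satisfy (c). The construction of $q$ did not use $H\in\FN$. It gives a Hermitian matrix $\theta$ with
\begin{equation}
\theta A=A^\dagger\theta,\qquad\theta\Pi=\Pi .
\label{theta}
\end{equation}
Any solution of (\ref{theta}) obeys $\theta A^n\Pi=A^{\dagger n}\Pi$. The solution is therefore unique, and it equals
\begin{equation}
\theta(A)=\Big(\sum_{n=0}^{N-1}A^{\dagger n}\Pi A^{\dagger n}\Big)
\Big(\sum_{n=0}^{N-1}A^n\Pi A^{\dagger n}\Big)^{-1}.
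\label{explicit}
\end{equation}
Conversely, the existence of a Hermitian solution of (\ref{theta}) implies (c).

\begin{theorem}\label{near}
Let $A_0$ be Hermitian and minimal, in either geometry. For all complex $A$ sufficiently close to $A_0$, with no assumption on the spectrum, the following statements are equivalent.
\begin{itemize}
\item[(i)] $H$ has a spatial interface.
\item[(ii)] Condition (c) holds.
\item[(iii)] $A=e^{-X}\mathfrak a\,e^{X}$ with Hermitian $\mathfrak a$ and $X$, where $X\Pi=0$.
\end{itemize}
The pair $(\mathfrak a,X)$ is then unique, and $\theta(A)\oplus I$ is a metric which tends to $I$ as $A\to A_0$. The partner $\mathfrak h$ is obtained from $H$ by replacing $A$ by $\mathfrak a$.
\end{theorem}

\begin{proof}
Theorem~\ref{main} shows that (i) implies (ii). Minimality is an open condition, formula (\ref{explicit}) is continuous, and $\theta(A_0)=I$. Under (ii), the Hermitian matrix $\theta(A)$ is thus positive near $A_0$. Then $X=\frac12\log\theta(A)$ gives (iii). Under (iii), $e^{2X}\oplus I$ is a metric with the stated partner, which gives (i). Since $e^{2X}$ solves (\ref{theta}), it equals $\theta(A)$.
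\end{proof}

Near $A_0$ the interface therefore has exactly $N^2+(N-\dim{\cal B})^2$ real parameters. Every curve through $A_0$ in this set has both kinds of interface. By (\ref{explicit}), its metric is as smooth as the curve.

\subsection{Local and weakly non-local interactions}

For nearest-neighbour interactions, the class used in \cite{Z08,Z09,Z17}, condition (c) can be solved in every dimension.

\begin{theorem}\label{nn}
Let $H$ be a lattice Hamiltonian with $H_{xy}=0$ for $|x-y|>1$ and $H_{xy}\neq0$ for $|x-y|=1$. Condition (c) holds if and only if there are real numbers $t_x\neq0$, equal to one on and outside the surface of the cube, such that
\begin{equation}
t_xH_{xy}=t_y\overline{H_{yx}}\qquad\text{for all }x,y .
\label{gauge}
\end{equation}
In particular, one non-real diagonal element excludes a spatial interface. No non-real local potential of finite support has a spatial interface, in any dimension.
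\end{theorem}

\begin{proof}
If (\ref{gauge}) holds, then $\theta={\rm diag}(t_x)$ solves (\ref{theta}), and (c) follows.

For the converse, let ${\cal L}_\ell$ be spanned by the sites of the cube with $x_1\leq\ell$. Then ${\cal L}_1\subset{\cal B}$. For $x_1=\ell<L$ and $x'=x+e_1$,
\[
A|x\rangle\in H_{x'x}|x'\rangle+{\cal L}_\ell,\qquad
A^\dagger|x\rangle\in\overline{H_{xx'}}\,|x'\rangle+{\cal L}_\ell .
\]
By induction $A$ is minimal, so $\theta$ exists.

Suppose that $\theta|x\rangle=t_x|x\rangle$ with $t_x\neq0$ for all sites in ${\cal L}_\ell$. This is true for $\ell=1$. Applying $\theta A=A^\dagger\theta$ to $|x\rangle$ gives
\[
H_{x'x}\,\theta|x'\rangle\in t_x\overline{H_{xx'}}\,|x'\rangle+{\cal L}_\ell .
\]
The component in ${\cal L}_\ell$ vanishes, because $\theta$ is Hermitian and preserves ${\cal L}_\ell$. This completes the induction step. Thus $\theta$ is real, diagonal and invertible, and (\ref{theta}) becomes (\ref{gauge}).

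Taking $x=y$ shows that $H_{xx}$ is real. The last claims follow from Theorem~\ref{main}.
\end{proof}

Condition (\ref{gauge}) combines the imaginary gauge transformation \cite{HN,Z08} with the sign changes of \cite{JinSong}. The theorem shows that no other mechanism is available. Its statement on local potentials is a lattice relative of \cite{NT}, and it extends Jones' conclusion to every choice of the metric.

\section{The optimal metric}

This section concerns wires. Put $z=e^{ik}$, $E=-2\cos k$ and
\begin{equation}
u(k)=2i\sin k\,(E-A+z\Pi)^{-1}\iota,\qquad s(k)=\iota^\dagger u(k)-I .
\label{us}
\end{equation}
We identify $\cal E$ with $L^2(0,\pi;\C^m)$ through the unitary sine transform
\[
f\mapsto(2\pi)^{-1/2}\int_0^\pi(e^{-ikn}-e^{ikn})f(k)\,dk .
\]
For $H\in\FN$ the following facts are proved in Appendix A.3. The operator $S$ is multiplication by $-s(k)$. The matrix $s$ is continuous on the whole circle, and $s(-k)=s(k)^{-1}$. The wave operator is given by
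\begin{equation}
PW_-f=\int_0^\pi\frac{uf\,dk}{\sqrt{2\pi}},\qquad
(W_-f)_n=\int_0^\pi\frac{(e^{-ikn}+e^{ikn}s)f\,dk}{\sqrt{2\pi}} .
\label{W}
\end{equation}
Finally, $H$ has at most $3N$ distinct eigenvalues. Their spectral projectors $Q_j$ have finite rank, and their ranges together with $\Ran W_-$ span $\cal H$.

We define $\Theta_*$ by
\begin{equation}
\Theta_*^{-1}=W_-|S|^{-1}W_-^\dagger+\sum_jQ_jQ_j^\dagger .
\label{star}
\end{equation}
The right side equals $YY^\dagger$ for the surjective row operator $Y=(W_-|S|^{-1/2},Q_1,Q_2,\dots)$. Hence it is positive and boundedly invertible. Moreover, $HW_-=W_-D$, the operator $|S|$ commutes with $D$, and the eigenvalues are real. So $H\Theta_*^{-1}=\Theta_*^{-1}H^\dagger$, and $\Theta_*$ is a metric.

Obtaining similarities from wave operators goes back to Kato \cite{Kato66}, and eigenfunction sums for metrics are standard \cite{Ali}. What matters in (\ref{star}) is the weight $|S|^{-1}$.

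\subsection{Far from the scatterer}

\begin{theorem}\label{sharp}
For every wire Hamiltonian $H\in\FN$ with $m\geq1$,
\[
\min_\Theta\|\log\Theta\|_\ess=\delta=\max_k\big\|\log|s(k)|\big\| .
\]
The minimum over all metrics is attained at $\Theta_*$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lower} it suffices to estimate $\Theta_*$. Let $w(k)=|s(k)|^{-1}$. The polar decomposition of $s$ and the relation $s(-k)=s(k)^{-1}$ give
\[
w(-k)=s(k)w(k)s(k)^\dagger,\qquad s(-k)w(-k)=w(k)s(k)^\dagger .
\]
By (\ref{W}), the $(n,n')$ block of $J^\dagger W_-|S|^{-1}W_-^\dagger J$ is
\begin{multline*}
\frac1{2\pi}\int_0^\pi(e^{-ikn}+e^{ikn}s)\,w\,(e^{ikn'}+e^{-ikn'}s^\dagger)\,dk\\
=\frac1{2\pi}\int_{-\pi}^{\pi}w\,e^{-ik(n-n')}dk
+\frac1{2\pi}\int_{-\pi}^{\pi}sw\,e^{ik(n+n')}dk .
\end{multline*}
The first term is a Toeplitz operator, i.e., a compression of multiplication by $w$. It lies between $e^{-\delta}I$ and $e^{\delta}I$. The second term is a Hankel operator with a continuous symbol. It is compact, since the symbol is a uniform limit of trigonometric polynomials and these give operators of finite rank.

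All remaining parts of (\ref{star}) have finite rank. The essential spectrum of $\Theta_*^{-1}$ thus lies in $[e^{-\delta},e^\delta]$.
\end{proof}

\subsection{Near the Hermitian limit}

We measure the non-orthogonality of the bound states by
\[
\nu=\max_j\|Q_j-Q_j^\dagger\|,
\]
with $\nu=0$ if there are none.

\begin{theorem}\label{param}
Let $H(\sigma)\in\FN$ be wire Hamiltonians with fixed $N$, $m$ and $\iota$, and let $A(\sigma)\to A(0)=A(0)^\dagger$ as $\sigma\downarrow0$. If $m\geq1$, assume that $H(0)$ has no eigenvalue in $[-2,2]$. A parametric interface exists if and only if
\[
\delta(\sigma)\to0\quad\text{and}\quad\nu(\sigma)\to0 .
\]
In that case $\|\Theta_*-I\|=O(\varepsilon)$, where $\varepsilon=\delta+\nu+\|A-A^\dagger\|$. This rate is optimal: every family of metrics tending to $I$ satisfies $\varepsilon=O(\|\Theta-I\|)$.
\end{theorem}

\begin{proof}
Suppose $\Theta\to I$. Lemma~\ref{lower} gives $\delta=O(\|\Theta-I\|)$. The same bound for the other two terms of $\varepsilon$ follows from
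\[
H^\dagger=\Theta H\Theta^{-1},\qquad Q_j^\dagger=\Theta Q_j\Theta^{-1},\qquad
\|Q_j\|\leq\|\Omega\|\,\|\Omega^{-1}\| .
\]

Conversely, suppose $\varepsilon\to0$. The operator $H^\dagger$ also belongs to $\FN$, and we mark its scattering data by a tilde. The operator $\widetilde W_\pm^\dagger$ is the weak limit of $e^{itD}J^\dagger e^{-itH}$. It equals $W_\pm^{-1}$ on $\Ran W_\pm$. It vanishes on eigenvectors of $H$, because $D$ is absolutely continuous. Consequently
\begin{equation}
W_-\widetilde W_-^\dagger+\sum_jQ_j=I,\qquad \widetilde S^\dagger S=I .
\label{complete}
\end{equation}
The second relation is the known biorthogonal unitarity (see, e.g., \cite{Ryu}). It gives $\|s-\tilde s\|\leq2\sinh\delta$.

Let $m\geq1$. There is a constant $C$ such that, for all small $\sigma$,
\begin{equation}
\|v\|\leq C\big(\|(E-A)v\|+\|\iota^\dagger v\|\big),
\qquad v\in\C^N,\quad E\in[-2,2],
\label{obs}
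\end{equation}
and likewise with $A^\dagger$. Indeed, a nonzero $v$ annihilating the right side at $\sigma=0$ would give an eigenvector $(v,0)$ of $H(0)$. Compactness and continuity then yield (\ref{obs}).

By (\ref{us}),
\[
(E-A)u=-\iota(z^{-1}+zs),\qquad\iota^\dagger u=I+s .
\]
So (\ref{obs}) bounds $u$, and similarly $\tilde u$, uniformly in $k$ and $\sigma$. Subtracting the equations for $u$ and $\tilde u$ gives
\[
(E-A)(u-\tilde u)=-z\iota(s-\tilde s)+(A-A^\dagger)\tilde u,\qquad
\iota^\dagger(u-\tilde u)=s-\tilde s .
\]
Hence $\sup_k\|u-\tilde u\|=O(\varepsilon)$. Formula (\ref{W}) and Bessel's inequality now show that $\|W_-\|=O(1)$ and $\|W_--\widetilde W_-\|=O(\varepsilon)$.

Subtracting the first relation in (\ref{complete}) from (\ref{star}), we obtain
\[
\Theta_*^{-1}-I=W_-(|S|^{-1}-I)W_-^\dagger+W_-(W_--\widetilde W_-)^\dagger
+\sum_jQ_j(Q_j^\dagger-Q_j).
\]
For $m=0$ only the sum is present. It has at most $3N$ terms, and every nonzero projector obeys $\|Q\|^2=1+\|Q-Q^\dagger\|^2$. The right side is therefore $O(\varepsilon)$.
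\end{proof}

For finite matrices the criterion is simply $\nu\to0$. It holds automatically when $A(0)$ has simple spectrum, since the $Q_j$ then converge to orthogonal projectors. This covers the example of Ref.~\cite{Z17}. It can fail at a degeneracy, as it does for $A(\sigma)=\sigma A_1$ with any quasi-Hermitian $A_1\neq A_1^\dagger$.

\section{Illustrative models}

\subsection{The four-site model with two wires}

Take the matrix of Ref.~\cite{Z17}. Its nonzero elements are
\[
A_{j,j+1}=-1+\eta_j,\qquad A_{j+1,j}=-1-\eta_j,\qquad
(\eta_1,\eta_2,\eta_3)=(\eta,\lambda\eta,\eta),
\]
with real $|\eta_j|<1$. Attach wires to sites 1 and 4. There is a diagonal metric with $t_{j+1}/t_j=(1-\eta_j)/(1+\eta_j)$. It equals $1$ on the left wire and $e^{-2\gamma}$ on the right wire, where
\[
\gamma=2\,{\rm artanh}\,\eta+{\rm artanh}\,\lambda\eta .
\]
Let $s_0$ be the unitary scattering matrix of the Hermitian partner and $\tau\not\equiv0$ its transmission amplitude. Then $s=g^{-1}s_0g$ with $g={\rm diag}(1,e^{-\gamma})$. Thus $|\det s|=1$ and ${\rm tr}\,s^\dagger s=2+4|\tau|^2\sinh^2\gamma$, which gives
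\[
\sinh\delta=|\sinh\gamma|\,\max_k|\tau(k)| .
\]
The parametric interface at $\eta=0$ survives the attachment of the wires. For $\eta\neq0$, however, a spatial interface exists only when $\gamma=0$, i.e., on the curve $\lambda=-2/(1+\eta^2)$.

\subsection{An interface without a strictly local metric}

Attach one wire to the first site of
\[
A=\begin{pmatrix}0&\sigma\\-\sigma&4\end{pmatrix},\qquad\sigma\in\mathbb R .
\]
Here $\Xi={\rm diag}(1,-1)\oplus I$ satisfies $\Xi H=H^\dagger\Xi$. For small $\sigma$, let $Q$ be the Riesz projector of the isolated eigenvalue near 4. Then $\Xi Q=Q^\dagger\Xi$ and $Q\to|2\rangle\langle2|$. The Hermitian operator $\Theta=\Xi(I-2Q)$ intertwines $H$ with $H^\dagger$ and tends to $I$. It is thus a metric for small $\sigma$, and both kinds of interface exist.

For $\sigma\neq0$, no metric differs from $I$ on finitely many sites only. To see this, move those sites and one further wire site into the scatterer, which remains minimal. The uniqueness in (\ref{theta}) would force the metric to be the indefinite operator $\Xi$. The eigenvector tails in Theorem~\ref{main}(d) are therefore unavoidable.

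\subsection{Hermitian limits without an interface}

Let $N=m=1$ and $A=a\in\C$ with $|a|<1$. This is a local potential at the end of a half-line. If $R$ is the right shift, then
\[
H=-(I+aR)(R+R^\dagger)(I+aR)^{-1}.
\]
So $H\in\FN$, and it has no eigenvalues. From $s=-(z+a)/(z^{-1}+a)$ we find
\[
\tanh\log|s|=\frac{2\,{\rm Im}\,a\,\sin k}{1+|a|^2+2\,{\rm Re}\,a\,\cos k},
\qquad
\sinh\delta=\frac{2|{\rm Im}\,a|}{1-|a|^2}.
\]
Along $a=i\sigma$ there is a parametric interface but no spatial one. Along $a=1-\sigma e^{i\beta}$ with $0<\beta<\pi/2$, we have $\sinh\delta\to\tan\beta$. On this second path $H$ becomes Hermitian in norm, yet no choice of metrics tends to $I$.

The hypothesis on embedded eigenvalues in Theorem~\ref{param} cannot be dropped. Attach one wire to the first site of
\[
A=\begin{pmatrix}0&2\sigma\\ \sigma/2&0\end{pmatrix},\qquad0<\sigma<1 .
\]
The operator ${\rm diag}(1,4)\oplus I$ is a metric, so $\delta=0$. No eigenvector can vanish on the wire, and $\det(-z-z^{-1}-A+z\Pi)=1+z^{-2}-\sigma^2$ has no zero with $|z|<1$. There are thus no eigenvalues, and $\nu=0$. The state $e^{-itH}|2\rangle$ escapes into the wire, so its ordinary norm tends to 2. Every metric must then satisfy $\|\Theta\|\,\|\Theta^{-1}\|\geq4$.

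\section{Summary and conclusions}

Ref.~\cite{Z17} showed by an example that an interface can exist. We have given necessary and sufficient conditions for it, for interactions of any finite size and any internal structure.

A quasi-Hermitian system has a spatial interface exactly when it conserves the ordinary flux, and this can be tested on $2N-1$ matrices. Near a minimal Hermitian scatterer the same test also guarantees the reality of the spectrum, and it yields a strictly local metric in closed form. Non-real local potentials of finite support always fail the test, so the non-locality used in Ref.~\cite{Z17} is necessary for a spatial interface.

On wires the obstruction noticed by Jones has the exact size $\|\log|S|\|$. Together with the non-orthogonality of the bound states, it decides whether the metric can reach the identity at a Hermitian Hamiltonian without embedded eigenvalues.

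For lattices with $d\geq2$ we have proved the lower bound $\delta$ and its attainment when $\delta=0$. Its attainment when $\delta>0$ is left open, as is the extension to the continuum.

\section*{Appendix A. Scattering with a quasi-Hermitian $H$}

\subsection*{A.1. Wave operators}

Pearson's theorem \cite{Pearson,Yafaev} states the following. Let $H_1$ and $H_2$ be self-adjoint, possibly in different spaces, and let $K$ be bounded with $H_2K-KH_1$ of trace class. Then $e^{itH_2}Ke^{-itH_1}P_{ac}(H_1)$ converges strongly as $t\to\pm\infty$. The limits intertwine $H_1$ with $H_2$ and take values in the absolutely continuous subspace of $H_2$.

We apply it to $(H_1,H_2,K)=(D,\mathfrak h,\Omega J)$ and to $(\mathfrak h,D,J^\dagger\Omega^{-1})$. In both cases $H_2K-KH_1$ has finite rank. With ${\cal H}_{ac}=\Omega^{-1}{\cal H}_{ac}(\mathfrak h)$ we obtain
\[
W_\pm:{\cal E}_{ac}\to{\cal H}_{ac},\qquad
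W_\pm'=\operatorname*{s-lim}_{t\to\pm\infty}e^{itD}J^\dagger e^{-itH}:{\cal H}_{ac}\to{\cal E}_{ac}.
\]
These maps are mutually inverse. Indeed, $J^\dagger J=I$, the operator $I-JJ^\dagger$ has finite rank, and $e^{-itH}\to0$ weakly on ${\cal H}_{ac}$.

The group $e^{-itH}$ is uniformly bounded. Hence $e^{-itH}W_-\varphi$ approaches $Je^{-itD}\varphi$ in norm as $t\to-\infty$, and it approaches $Je^{-itD}S\varphi$ as $t\to+\infty$. This proves (\ref{norms}).

\subsection*{A.2. The range of $\rho$}

The inclusion $\Ran\rho\subset{\cal B}$ always holds. For wires, $\Sigma(\zeta)=-z\Pi$ with $\zeta=-z-z^{-1}$ and $|z|<1$. Thus $\rho=\pi^{-1}\sin k\,\Pi$, which has range $\cal B$ for $|E|<2$.

For lattices we use a division argument of the kind familiar from discrete Rellich theorems \cite{IM}. Let $G_0$ be $G$ at $V=0$, and let $\rho_0=-\pi^{-1}{\rm Im}\,G_0$. For almost all $E\in(-2d,2d)$, the matrix $G_0$ is invertible and $\rho_0=G_0\rho G_0^\dagger$. It suffices to show that $\dim\ker\rho_0$ is at most the number of interior sites of the cube.

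Put $\hat v=\sum_xv(x)z^x$ and $p=E+\sum_j(z_j+z_j^{-1})$. For non-critical $E$, the coarea formula expresses $\langle v,\rho_0v\rangle$ as the integral of $|\hat v|^2$, with a positive weight, over the zeros of $p$ on the unit torus. If $v\in\ker\rho_0$, then $\hat v$ vanishes at these zeros. Division with respect to $z_d$ gives
\[
\hat v=p\,\hat r+\alpha+\beta z_d ,
\]
where $r$ has finite support and $\alpha,\beta$ are Laurent polynomials in $z_1,\dots,z_{d-1}$. On a nonempty open subset of the torus of these variables, $p$ has two distinct unimodular roots $z_d$. There $\alpha=\beta=0$, so both vanish identically. Hence $v=(E-T)r$.

If $x$ has the largest $j$-th coordinate in the support of $r$, then $v(x+e_j)=r(x)\neq0$. The same argument applies to the smallest coordinate. Since $v$ is supported in the cube, $r$ is supported in its interior. This proves the bound.

\subsection*{A.3. Stationary states on wires}

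The polynomial $z^N\det(-z-z^{-1}-A+z\Pi)$ has degree at most $2N$ and does not vanish at $z=0$. So (\ref{us}) is defined for all but finitely many $k$. Substitution shows that
\[
\Psi(k)=\big(u;\ (e^{-ikn}+e^{ikn}s)_{n\geq1}\big)
\]
is then the unique solution of $H\Psi=E\Psi$ in which $e^{-ikn}$ has the coefficient $I$, provided $\sin k\neq0$. Uniqueness gives $\Psi(k)=\Psi(-k)s(k)$, and hence $s(-k)s(k)=I$.

Let $f$ be smooth and supported in $(0,\pi)$, away from the endpoints and the excluded points. The packet $(2\pi)^{-1/2}\int\Psi e^{-itE}f\,dk$ solves the Schr\"odinger equation. Its component in $\C^N$ tends to zero as $t\to\pm\infty$. The phases $\pm kn-tE$ have derivatives $\pm n-2t\sin k$. Integration by parts shows that the $e^{ikn}$ term is $O((n+|t|)^{-1})$ for $t<0$, and that the same holds for the $e^{-ikn}$ term for $t>0$. These terms therefore vanish in norm in the respective limits.

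Comparison with the sine transform gives (\ref{W}) and $Sf=-sf$ on a dense set. Since $S$, $S^{-1}$ and $PW_-$ are bounded, the rational functions $s$, $s^{-1}$ and $u$ have no poles for $0\le k\le\pi$. The formulas thus extend to all $f$, and $s$ is continuous on the circle.

Next, $G(\zeta)=(\zeta-A+z\Pi)^{-1}$ is rational in $z$. It is locally bounded up to the real axis outside a finite set. By Stieltjes inversion, the $\C^N$ block of the spectral measure of $H$ is absolutely continuous outside that set. Every site vector lies in $\sum_nH^n\C^N$ and also in $\sum_nH^{\dagger n}\C^N$. The conclusion therefore extends to all matrix elements. Thus $H$ has no singular continuous spectrum, and $\cal H$ is the sum of ${\cal H}_{ac}=\Ran W_-$ and the eigenspaces.

An eigenvector is determined by its component in $\C^N$, so each $Q_j$ has finite rank. Eigenvalues outside $[-2,2]$ correspond to roots of the polynomial above. Eigenvectors with energy in $[-2,2]$ vanish on the wires, so they are eigenvectors of $A$. There are at most $3N$ eigenvalues in total.

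\end{document}
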